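\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\theoremstyle{definition}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Cla}{Claim}
\newtheorem{Cas}{Case}
\numberwithin{equation}{section}

\begin{document}
\title{A vital linkage theorem for conformal minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A subgraph is conformal if deleting its vertices leaves a graph with a perfect matching. PM-compact graphs, Birkhoff--von Neumann graphs and bipartite Pfaffian graphs are all characterized by excluding conformal even subdivisions of a fixed graph.

For ordinary subdivisions, a basic tool is the theorem of Robertson and Seymour that a graph with a unique and spanning linkage of $k$ paths has bounded treewidth. We prove its analogue for conformal linkages with prescribed parities, in arbitrary graphs: if such a linkage is unique and spanning, then its union with any $k$ perfect matchings has bounded treewidth.

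We deduce a structure theorem that applies to every excluded graph $J$. If $G$ contains $J$ as a conformal minor and $M$ is any perfect matching of $G$, then $J$ is a conformal minor of a subgraph that is perfectly matched by $M$ and has treewidth bounded in terms of $J$ alone. Hence the minimal obstructions relative to a given perfect matching are generated by a finite grammar. The proof uses neither the theorem of Robertson and Seymour nor any grid or structure theorem.

\medskip
\noindent{\bf Keywords:} Matching covered graph; Conformal minor; PM-compact graph; Vital linkage; Treewidth
\end{abstract}

\section{Introduction}

Graphs are finite and loopless, and may have multiple edges unless they are called simple. A graph is \emph{matchable} if it has a perfect matching; this includes the empty graph. A subgraph $H$ of $G$ is \emph{conformal} if $G-V(H)$ is matchable. An \emph{even subdivision} of a graph $J$ replaces its edges by internally disjoint paths of odd length. If $G$ has a conformal subgraph that is an even subdivision of $J$, then $J$ is a \emph{conformal minor} of $G$, and $G$ is \emph{$J$-based}.

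Several central problems of matching theory ask which graphs are $J$-based for a particular $J$. A matchable graph fails to be PM-compact exactly when it is $J$-based for the disjoint union $J$ of two cycles of length two. With two triangles instead, one obtains the graphs that are not Birkhoff--von Neumann; see \cite{CKWL}. Zhang, Li and Lu \cite{ZLL} described the planar PM-compact bricks by a chain theorem. Kothari and Murty \cite{KM} treated $K_4$ and the triangular prism, also for planar graphs. For bipartite graphs, Giannopoulou, Kreutzer and Wiederrecht \cite{GKW} began a theory for general $J$, and Giannopoulou and Wiederrecht \cite{GW} solved the linkage problem for two paths.

The model for a general answer is the case of $K_{3,3}$ in bipartite graphs, which by Little's theorem \cite{Little} is the Pfaffian case. Let $M$ be a perfect matching of $G$. An \emph{$M$-subgraph} is a subgraph $U$ such that $M\cap E(U)$ is a perfect matching of $U$. Seymour and Thomassen \cite{ST} showed, in the language of digraphs, that the minimal $K_{3,3}$-based $M$-subgraphs of bipartite graphs form one explicit family, of bounded treewidth. The matching $M$ is prescribed here, and it can meet an even subdivision in an arbitrarily complicated way. We show that the bound on treewidth holds for every $J$, without assuming planarity or bipartiteness.

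\begin{The}\label{minor}
For every graph $J$ there is an integer $w(J)$ with the following property. If $G$ is $J$-based and $M$ is any perfect matching of $G$, then $G$ has a $J$-based $M$-subgraph of treewidth at most $w(J)$.
\end{The}

Call $(U,M)$ a \emph{$J$-obstruction} if $M$ is a perfect matching of the $J$-based graph $U$ and no proper $M$-subgraph of $U$ is $J$-based. A graph with a given perfect matching is $J$-based if and only if it contains a $J$-obstruction.

\begin{Cor}\label{grammar}
For every $J$, the $J$-obstructions have bounded treewidth and are generated by a finite hyperedge replacement grammar. In particular, this holds for the obstructions to being PM-compact and to being Birkhoff--von Neumann.
\end{Cor}

Both statements follow from a theorem on disjoint paths. A \emph{linkage} is a union of vertex-disjoint paths, each with at least one edge. Two linkages are \emph{equivalent} if they join the same pairs of vertices by paths of the same parities. A linkage $L$ in $G$ is \emph{vital} if $V(L)=V(G)$ and no other conformal linkage is equivalent to $L$.

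\begin{The}[The vital linkage theorem]\label{main}
For every $k$ there is an integer $w(k)$ with the following property. Let $G$ be a simple graph with a vital linkage $L$ of at most $k$ paths. Suppose that every edge outside $L$ belongs to one of $k$ matchings, each of which misses at most $k$ vertices. Then $G$ has treewidth at most $w(k)$.
\end{The}

The hypothesis on matchings cannot be dropped. Take two paths, and add any edges between one colour class of the first and one colour class of the second. The two paths form a vital linkage, and the treewidth can be arbitrarily large.

Robertson and Seymour \cite{RS} bounded the treewidth when there is no second linkage at all. Kawarabayashi and Wollan \cite{KW} gave a shorter proof, parities were considered in \cite{KRW}, Eulerian digraphs in \cite{CKK}, and the size of the bound in \cite{CGKTW}. These results do not give Theorem \ref{main}, because the second linkage that they provide need not be conformal. In the other direction, suppressing vertices of degree two shows that Theorem \ref{main} contains the subcubic case of \cite{RS}.

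The theorem of \cite{RS} underlies the polynomial algorithms for disjoint paths, including the recent one for minimum total length \cite{ZX}. We do not obtain a polynomial algorithm for conformal minors, and our proof gives no explicit value of $w(k)$.

Three ingredients have precedents. A reduction to paths that cross a rectangle appears in \cite{KW}, reconnecting such paths by noncrossing arcs in \cite{Adler}, and moving tokens along a linear decomposition in \cite{FKMPW}. The additional difficulty is to match the vertices that a rerouting leaves behind.

After the preliminaries in Section 2, we introduce strips in Section 3. Section 4 treats rerouting in a rectangle without regard to matchings. Section 5 uses this to bound the strips of a vital linkage, and Section 6 finds small edge cuts in strips that cannot be extended. The main results are proved in Section 7.

\section{Preliminaries}

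We write $\partial(Z)$ for the set of edges with exactly one end in $Z$. A vertex set $W$ is \emph{well-linked} if any two disjoint subsets of $W$ of the same size $t$ are joined by $t$ disjoint paths. Besides the theorems of Ramsey and of Erd\H{o}s and Szekeres, we use the following three results.

\begin{The}[see \cite{HW}]\label{wl}
Graphs of unbounded treewidth contain well-linked sets of unbounded size.
\end{The}

\begin{The}[Higman \cite{Higman}]\label{hig}
In every infinite sequence of $d$-tuples of binary words, there is a tuple whose words are subsequences of the corresponding words of a later tuple.
\end{The}

\begin{The}[Frank and Szeg\H{o} \cite{FS}, after Cunningham and Geelen \cite{CG}]\label{fs}
Let $A$ and $B$ be disjoint sets of $c$ vertices in a graph $S$. Then $S$ has a conformal linkage of $c$ paths from $A$ to $B$ if and only if $|X|\ge o(X)+c$ for every vertex set $X$ meeting all paths from $A$ to $B$. Here $o(X)$ counts the odd components of $S-X$ that avoid $A\cup B$.
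\end{The}

A graph is \emph{factor-critical} if deleting any one vertex leaves a matchable graph. If contracting a factor-critical subgraph produces a factor-critical graph, then the original graph is factor-critical.

\begin{Lem}\label{lift}
Let $G'$ arise from $G$ by contracting disjoint factor-critical subgraphs. A conformal linkage of $G'$ whose ends are uncontracted lifts to a conformal linkage of $G$ with the same ends, the same parities, and the same edges outside the contracted subgraphs.
\end{Lem}
\begin{proof}
Suppose that a path enters and leaves a contracted subgraph $B$ at $u$ and $v$. The union of perfect matchings of $B-u$ and $B-v$ contains a path of even length from $u$ to $v$ that is conformal in $B$. If instead the contraction vertex is covered by a matching edge at $u$, use a perfect matching of $B-u$.
\end{proof}

Let $L$ be a spanning linkage. Edges outside $L$ are \emph{chords}. Give the vertices of each path the \emph{signs} $+1$ and $-1$ alternately, and call a chord \emph{odd} if its ends have equal signs. A linkage joining the same pairs as $L$ is equivalent to $L$ if and only if each of its paths has an even number of odd chords.

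\begin{Lem}\label{self}
Let $P$ be a path of a vital linkage. Every chord with both ends on $P$ has ends of equal sign. Two such chords of opposite signs do not cross.
\end{Lem}
\begin{proof}
A chord with ends of opposite signs could replace the subpath between them, whose interior is matchable. Now let $p,u,q,v$ occur on $P$ in this order, where $pq$ and $uv$ are chords of opposite signs. Go from $p$ to $q$, back along $P$ to $u$, and then to $v$. This uses two odd chords and omits two paths of even order, contrary to vitality.
\end{proof}

\section{Strips}

Fix $k$. We work with an infinite sequence of pairs $(G,L)$, where the graphs $G$ are simple and of bounded degree, and $L$ is a spanning linkage of at most $k$ paths. The index is suppressed, and we pass to subsequences whenever convenient. Thus data with finitely many possible values may be taken constant. Any number attached to $(G,L)$ may be taken either \emph{bounded} or tending to infinity; in the latter case we say \emph{many}.

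\subsection{Extending a strip}

A \emph{strip} consists of a constant number $c$ of disjoint subpaths of $L$ that avoid the ends of $L$, called \emph{rows}. Each row has a direction from left to right and is divided into $m$ consecutive subpaths, called \emph{cells}, where $m\to\infty$. The $i$th cells together form the $i$th \emph{block}.

To \emph{trim} a strip is to keep an interval of blocks and merge consecutive blocks, so that many remain. A chord is \emph{short} if its ends lie in one block or in consecutive blocks. It is a \emph{self-chord} if its ends lie on one row.

\begin{Lem}\label{extend}
Let $Z$ be a set of chords, each with a specified first end on a row. After trimming, one of the following holds.
\begin{enumerate}
\item[(a)] Every chord of $Z$ whose first end lies in a block other than the first and last is short.
\item[(b)] A new row can be added so that every block contains a chord of $Z$ leading to it.
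\end{enumerate}
\end{Lem}
\begin{proof}
Colour four block boundaries $p<q<r<s$ red if some chord of $Z$ starts in the part of the strip between $q$ and $r$ and ends outside the part between $p$ and $s$. Take many boundaries that are homogeneous for this colouring. If no quadruple is red, we have (a).

Otherwise discard the first and last of the resulting blocks. Each remaining block sends a chord of $Z$ out of the strip. As degrees are bounded, many of these chords have distinct second ends on one component of $L$ minus the rows. Many of these ends occur in monotone order. They define the new row, and merging blocks gives (b).
\end{proof}

A \emph{passage} through an interval of blocks is a linkage of $c$ paths, in the subgraph induced by these blocks, that joins the left ends of the rows to their right ends in some order. It is \emph{proper} if it differs from the rows. The next lemma holds for any choice of the chords that are called odd.

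\begin{Lem}\label{group}
Suppose that each of $2^cc!$ disjoint intervals has a proper passage. Substituting some of these passages in $L$ gives a different linkage that joins the same pairs and has an even number of odd chords on each path.
\end{Lem}
\begin{proof}
A passage permutes the rows and assigns a parity to each of its paths. It thus gives an element of the wreath product $\mathbb Z_2\wr S_c$, which has order $2^cc!$. Two of the partial products, counting the empty one, are equal. So some consecutive passages have trivial product.
\end{proof}

\subsection{States and moves}

In this subsection $L$ is vital. A vertex of a row \emph{plays} the sign $s$ if it has sign $s$ or lies between the ends of a short self-chord of sign $s$. Its \emph{witness} is the vertex itself in the first case, and the odd cycle formed by the self-chord and the row in the second.

Let $a$ and $b$ be distinct rows. A \emph{connector of type $(a,s;b,t)$} in a block is a chord from a vertex of $a$ playing $s$ to a vertex of $b$ playing $t$, with both witnesses in that block. The strip \emph{has} this type if every block contains such a connector. Trimming preserves types.

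The \emph{states} are the pairs $(a,s)$ of a row and a sign. The \emph{state digraph} has the arcs
\[
(a,s)\to(b,-t)\quad\text{and}\quad(b,t)\to(a,-s)
\]
for each type $(a,s;b,t)$ of the strip. Put $(a,s)^*=(a,-s)$. If $\alpha\to\beta$ is an arc, so is $\beta^*\to\alpha^*$. Hence a strong component $\Sigma$ either equals $\Sigma^*$ or is disjoint from it.

We construct conformal linkages from weights $y:E(G)\to\{0,1,2\}$ that sum to $1$ at the ends of $L$ and to $2$ at all other vertices. If the edges of weight $1$ contain no cycle, they form a linkage, and the edges of weight $2$ match the remaining vertices. A directed subpath of $L$ has \emph{phase} $\eta\in\{-1,0,1\}$ if each of its edges has weight $1+\eta s$, where $s$ is the sign of its tail. A \emph{configuration} assigns a phase $\eta_a$ to each row $a$, directed from left to right. The row carries a \emph{token} if $\eta_a=0$, and a \emph{hole} otherwise.

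A \emph{move} of type $(a,s;b,t)$ and weight $j\in\{1,2\}$ is the change
\begin{equation}\label{move}
(\eta_a,\eta_b)\longmapsto(\eta_a-js,\ \eta_b-jt),
\end{equation}
provided that the result is a configuration. A bounded sequence of moves is carried out in successive blocks, one block for each move. Take a connector of the required type, contract its witnesses to vertices of signs $s$ and $t$, and give it weight $j$. Use the old phases to its left and the new phases to its right. By \eqref{move}, the weights sum to $2$ at both ends of the connector. The tokens trace the edges of weight $1$. After the contractions, the connector is odd exactly when $s=t$. Lemma \ref{lift} returns the resulting linkage to $G$.

If $a$ and $b$ do not both carry tokens, the \emph{exchange} of type $(a,s;b,t)$ replaces $(\eta_a,\eta_b)$ by $-st(\eta_b,\eta_a)$. We regard tokens as labelled and as carrying a parity bit, which changes when the token crosses a type with $s=t$. An exchange need not be a move, but the following holds.

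\begin{Lem}\label{reverse}
If a type gives an arc inside a strong component $\Sigma$, then every exchange of this type can be achieved by a sequence of moves on the rows of $\Sigma$, with the correct labels and bits.
\end{Lem}
\begin{proof}
For a type $e=(a,s;b,t)$ put $D_e=s\eta_a+t\eta_b$. If $D_e>0$, the exchange is the move of weight $D_e$. If $D_e=0$, it is undefined or changes nothing. An exchange is an involution and negates $D_e$.

Take a closed walk through all arcs of $\Sigma$, and let $w_e$ count its uses of $e$. The sum $\sum_e w_eD_e$ telescopes to zero in every configuration. Form the finite digraph on configurations with labels and bits whose arcs are the exchanges with $w_eD_e>0$, weighted by $w_eD_e$. At each vertex the outgoing and incoming weights are equal. Therefore every arc lies on a directed cycle, and its inverse is a sequence of moves.
\end{proof}

\section{Rerouting in a rectangle}

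An \emph{arrangement} is a linkage of at most $k$ paths with disjoint subpaths $1,\dots,n$, called \emph{lines}, that avoid its ends. Each line $a$ has a left end, a right end and a \emph{colour} $\tau_a=\pm1$. The lines cut the paths into \emph{ears}. An ear containing an end of the linkage is \emph{terminal}. Paths that contain no line are ignored. Draw the lines horizontally across a rectangle, numbered upwards.

A \emph{rerouting} keeps some ears, including all terminal ones, and joins their ends on the rectangle in pairs by noncrossing \emph{arcs}. The other ears are \emph{dropped}. An ear or arc is \emph{mixed} if it joins lines of different colours. We require that the kept ears and the arcs form paths joining the original pairs, with no cycles, and that each path has an even number of mixed arcs. The \emph{trivial} rerouting keeps every ear and uses horizontal arcs.

The parity of the number of mixed ears and arcs on a path is determined by its terminal ears. So the parity requirement says that every path retains the parity of its number of mixed ears. In particular,
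\begin{equation}\label{even}
\text{a rerouting drops an even number of mixed ears.}
\end{equation}

\begin{Lem}\label{traverse}
There is $n_0=n_0(k)$ such that every arrangement with at least $n_0$ lines has a nontrivial rerouting.
\end{Lem}
\begin{proof}
Take counterexamples with $n$ strictly increasing. Two consecutive ends on one side of the rectangle form a \emph{break}, unless they belong to distinct nonterminal ears whose other ends are also consecutive on one side.

\begin{Cla}
There are many breaks.
\end{Cla}
Otherwise the breaks divide the sides into a bounded number of intervals. Apart from the single ends of terminal ears, these intervals are paired off monotonically by the ears. We may assume that this scheme, the positions of the terminal ears, and the parity of the number of mixed ears on each path are constant. For each pair of intervals, write down the binary word that records which ears are mixed. By Theorem \ref{hig}, the ears of one arrangement embed among those of a larger one, preserving the cyclic order of their ends and the property of being mixed. The lines of the smaller arrangement then give a nontrivial rerouting of the larger one. This proves the claim.

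\medskip
Make each line a path on $n$ vertices, add vertical edges to form an $n\times n$ grid, and make each ear a path of length two. Call a vertical edge odd if it joins lines of different colours. Let $L$ be the original linkage in this graph. Any other linkage joining the same pairs, with an even number of odd edges on each path, would give a nontrivial rerouting: the lines are the only $n$ disjoint paths across the grid. So no such linkage exists. By Lemma \ref{group}, no strip has many disjoint intervals with proper passages. In the strips below we place all cell boundaries inside ears. Put $N=20k$.

\begin{Cla}
There is a strip with rows $Y_{-N},\dots,Y_N$ in which every block has the following property. For some break between lines $a$ and $a+1$, its cell on $Y_j$ contains line $a+j$ for all $j$.
\end{Cla}
Discard the breaks within distance $N+1$ of the top or bottom. Many of the remaining lines $a$ lie on one path, which gives $Y_0$. Having found $Y_0,\dots,Y_j$, apply Lemma \ref{extend} to the edges from line $a+j$ to line $a+j+1$. Outcome (b) gives $Y_{j+1}$.

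In outcome (a), after trimming, there is $h\le j$ such that in every block line $a+j+1$ also lies on $Y_h$. Suppose that it comes after line $a+h$. Let the path on $Y_g$ change to $Y_{g+1}$ for $h\le g<j$, and let the path on $Y_j$ change to $Y_h$. Use one vertical edge between each two consecutive lines among $a+h,\dots,a+j+1$. As $n$ is large, the columns can be chosen so that on each intermediate line the departure precedes the arrival. If line $a+j+1$ comes before line $a+h$, move the paths in the opposite direction. Thus every block has a proper passage, which is impossible. The rows with negative indices are found in the same way. This proves the claim.

\begin{Cla}
After trimming, and away from the first and last blocks, all chords at $Y_0$ and $Y_1$ are short and join rows with consecutive indices.
\end{Cla}
Apply Lemma \ref{extend} to these chords. Short self-chords give proper passages, so they can be avoided by trimming. If the claim fails, we can therefore arrange that $Y_0$ or $Y_1$ is joined in every block to a third row, new or old. In the graph of adjacencies between rows, we then find a tree $T$ consisting of a path and one pendant vertex, with at least $4k$ vertices of the path on each side of the attachment. We may assume that the chords representing a given edge of $T$ are all odd or all not odd. Colour the rows of $T$ so that the odd ones join different colours.

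Consider the ears into which the rows of $T$ cut $L$. On each path keep the two terminal ears. If its first and last rows have different colours, also keep one mixed ear. At most $4k$ ends have to be joined. Any placement of at most $4k$ labelled tokens on $T$ can be changed into any other by sliding tokens to vacant neighbours: the two arms store the tokens, and the pendant vertex lets consecutive tokens pass each other. Use one block for each step. We can thus join prescribed pairs of left ends, join prescribed pairs of right ends, and connect the remaining ends in any order. Joining the kept ears in their original order gives a second linkage with an even number of odd edges on each path. This proves the claim.

\medskip
Choose an interval of many blocks that has no proper passage and avoids lines $1$ and $n$. In this interval no two chords between the same two rows cross, since they would interchange the rows. Adjacent lines are joined along their whole length. Hence adjacent lines on two rows run in the same direction, and a line has at most one adjacent line on any other row.

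Away from the ends of the interval, each line of $Y_0$ therefore has exactly one neighbour on $Y_1$, and conversely. This correspondence preserves order and direction. The ears leaving two corresponding lines on one side thus lead to corresponding lines, and enter them on a common side. So there is no break between them, a contradiction.
\end{proof}

\begin{Lem}\label{sparse}
There is $f=f(k)$ such that every arrangement has a rerouting with at most $f$ kept ears and at most $f$ arcs.
\end{Lem}
\begin{proof}
Number the ends consecutively around the rectangle, and give an arc $ij$ the length $|i-j|$. Choose a rerouting with the fewest ears and, subject to this, the least total length.

No region between the arcs is bordered by three arcs of one path. Otherwise two of the three are separated along that path by an even number of mixed ears. We could join the start of the earlier one to the end of the later one inside the region, and drop everything between. Thus the rooted tree that describes the nesting of the arcs has maximum degree at most $2k$.

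Suppose that it contains a chain of $n_0$ consecutively nested arcs. Regard them as the lines of a new arrangement. Colour these lines so that a new ear is mixed exactly when it contains an odd number of old mixed ears. Apply Lemma \ref{traverse}. Every other old arc has both ends in a single gap between the $2n_0$ ends, so the result is a rerouting of the old arrangement. It either keeps fewer ears or pairs the $2n_0$ ends differently. The nested pairing is the unique longest noncrossing pairing, so both possibilities contradict our choice. Hence the tree has bounded depth and bounded size.
\end{proof}

\section{Strips with many rows}

From now on $L$ is vital. Direct its paths and list them in some order. We refer to the resulting order as \emph{time}.

Suppose that a strip has rows $1,\dots,n$ and a type $(a,s_a;a+1,t_a)$ for each $a<n$. Regard these rows as the lines of an arrangement, with colours satisfying $\tau_{a+1}=-s_at_a\tau_a$. A connector of one of these types is then odd exactly when it joins different colours. Write $h_a=\tau_a\eta_a$. The exchange between $a$ and $a+1$ simply interchanges $h_a$ and $h_{a+1}$.

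Given a rerouting, give the kept ears phase $0$ and the dropped ears phases $\pm1$, with respect to time. This determines configurations $h^{\rm l}$ and $h^{\rm r}$ at the left and right ends of the rows. Call $h^{\rm l}_a-h^{\rm r}_a$ the \emph{supply} of row $a$. It equals $\tau_a(\phi-\phi')$, where $\phi$ and $\phi'$ are the phases of the ears before and after $a$. Consequently:
\begin{equation}\label{supply}
\begin{minipage}{0.85\linewidth}
giving phase $\phi$ to all ears between a row $p$ and a later row $q$ on the same path contributes $-\tau_p\phi$ to the supply of $p$, $\tau_q\phi$ to that of $q$, and nothing elsewhere.
\end{minipage}
\end{equation}

\emph{Level} $a$ lies between rows $a$ and $a+1$. Let $F_a$ be the total supply of rows $1,\dots,a$, and let $c_a$ be the number of arcs with ends on opposite sides of level $a$. Counting ends of kept ears shows that $F_a\equiv c_a\pmod 2$.

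\subsection{Long directed paths}

Suppose that $(1,\tau_1)\to\dots\to(n,\tau_n)$ is a directed path of states on distinct rows. The signs $\tau_a$ are colours as above. A move of weight $j$ at level $a$ transfers $j$ units from $h_a$ to $h_{a+1}$.

\begin{Lem}\label{realize}
There is no nontrivial rerouting with phases such that $F_n=0$ and $F_a\ge c_a$ for all $a<n$.
\end{Lem}
\begin{proof}
We show by induction on $\sum_aF_a$ that some sequence of moves takes $h^{\rm l}$ to $h^{\rm r}$ and traces exactly the prescribed arcs. For a nontrivial rerouting this contradicts vitality. If all $F_a$ vanish, no move is needed.

Call a row \emph{rising} if $h^{\rm l}=1$ there, or if the arc from its left end finishes on a higher row. Define \emph{falling} symmetrically. Every other row carries a horizontal arc. Choose $a<b$ with $F_{a-1}=F_b=0$ and $F_a,\dots,F_{b-1}>0$, where $F_0=0$. Row $a$ has positive supply and no arc leaves it downwards, so it is rising. Likewise $b$ is falling. Hence there is $i$ with $F_i>0$ such that $i$ is rising and $i+1$ is not. We make the first move at level $i$, according to $(h^{\rm l}_i,h^{\rm l}_{i+1})$.

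For $(0,0)$, the two left ends are paired with each other, since arcs do not cross. Join them by a move of weight $1$. For $(0,-1)$, move the token up. In both cases $F_i$ and $c_i$ decrease by one.

For $(1,0)$, move the token down. If its row was falling, $c_i$ decreases by one. If its arc was horizontal, then $c_i=0$ and $F_i\ge2$ before the move, and $c_i=1\le F_i$ after it.

For $(1,-1)$ with $c_i=0$, we have $F_i\ge2$ and use a move of weight $2$. For $(1,-1)$ with $c_i>0$, a move of weight $1$ creates two tokens joined to each other. Cut the leftmost arc across level $i$, and attach its lower and upper parts to these tokens. Again $F_i$ and $c_i$ decrease by one.

The other levels are unaffected, and the remaining arcs do not cross. So the induction hypothesis applies.
\end{proof}

\begin{Lem}\label{path}
A directed path of states on distinct rows has length bounded in terms of $k$.
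\end{Lem}
\begin{proof}
\setcounter{Cla}{0}
Let $n$ be large and put $\theta=6f+2$. A \emph{window} is an interval of rows in the numbering $1,\dots,n$. A \emph{class} consists of the rows of one colour on one path of $L$. For a window $I$ and a class $u$, a \emph{gap} is the time interval between two rows of $u\cap I$ that are consecutive in time. It \emph{covers} a level if it contains rows of $u$ on both sides of that level, counting its two end rows.

\begin{Cla}\label{thick}
For every class, every window with at least two rows contains a level covered by fewer than $\theta$ gaps.
\end{Cla}
Suppose that $u$ and $I$ contradict this. Apply Lemma \ref{sparse} to the arrangement whose lines are the rows of $I$, and call its ears $I$-ears. Extend the rerouting by horizontal arcs on the surviving rows outside $I$. Then $c_a\le f$ inside $I$, and $c_a=0$ elsewhere. Call a gap \emph{free} if it contains no kept $I$-ear. All but at most $f$ gaps are free, so the rerouting is nontrivial.

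Cut each free gap at all rows of $u$. By \eqref{supply}, each piece has a phase that supplies $+1$ at its lower end and $-1$ at its upper end. These pieces contribute nonnegatively to every $F_a$, and at least $\theta-f$ at every level inside $I$.

The other dropped $I$-ears form at most $2f+1$ maximal time intervals, since each follows a kept $I$-ear or a maximal sequence of free gaps. All these intervals have their ends in $I$. By \eqref{even}, an even number of them have ends of different colours. Give each a constant phase, so that their total supply is zero. They contribute nothing to $F_a$ outside $I$, and at least $-2(2f+1)$ inside. Now $F_n=0$ and $F_a\ge c_a$ everywhere, contrary to Lemma \ref{realize}. This proves the claim.

\begin{Cla}\label{bands}
Given $m$, if $n$ is large enough, there are a window $Q$ and $m$ disjoint intervals of its levels, called \emph{bands}, with the following property. For every class $u$, each band contains a level at which the rows of $u\cap Q$, read in time order, change sides at most $2\theta$ times.
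\end{Cla}
Consider a level given by Claim \ref{thick} for $u$ and $I$. In the window $[\min I,n]$, the excursions of $u$ above this level between rows below it start in distinct covering gaps. So there are at most $2\theta$ changes of side in this window. The same holds in $[1,\max I]$, and in subwindows of either.

Start with all levels as separate bands, and treat the classes one at a time. Enlarge the present bands so that they are contiguous, and regard them all as candidates. Apply Claim \ref{thick} to the window spanned by the candidates, and select the band containing the level found. Keep as candidates those on the more numerous side of it, and repeat. The number of selections tends to infinity with the initial number of bands.

By symmetry, assume that at least half of the steps continue downwards. Retain the bands selected in those steps, and intersect $Q$ with $[\min I,n]$, where $I$ is the last candidate window. These bands lie in the new $Q$ and have the required property for this class and all earlier ones. This proves the claim.

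\medskip
Number the bands upwards. For band $i$ choose a set $T_i$ of at most $4k\theta+k$ points of time, lying between rows and including the points that separate the paths of $L$. Choose it so that, on each interval cut out by $T_i$, the rows of each class in $Q$ keep to one side of that class's level in band $i$. Record this side, arbitrarily if the class is absent. By Ramsey's theorem, we may retain as many bands as we wish and assume the following.
\begin{itemize}
\item The size of $T_i$, the recorded sides, and the positions in $T_i$ of the points separating the paths do not depend on $i$.
\item Writing $t_{i,j}$ for the $j$th point of $T_i$, the order between $t_{h,j}$ and $t_{i,j'}$ depends only on $j$, $j'$ and the order between $h$ and $i$.
\end{itemize}
Each sequence $(t_{i,j})_i$ is then constant or strictly monotone. Two nonconstant sequences either span disjoint time intervals or are \emph{interleaved}: they move in the same direction, and their points of index $h$ precede those of index $i$ in that direction whenever $h<i$.

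A \emph{run} is the interval spanned by a maximal interleaved family, read in the direction of increasing index. The runs are disjoint, and each lies on one path. A row between bands $h$ and $i$ lies in differently numbered intervals of $T_h$ and $T_i$. Therefore
\begin{equation}\label{run}
\text{every row between bands $h<i$ lies in a run, between $t_{h,j}$ and $t_{i,j}$ for some $j$.}
\end{equation}
By Ramsey's theorem again, we may assume that each run has a row between every two bands, or between no two. Keep the runs of the first kind. Their number $c$ is bounded in terms of $k$.

For $h$ divisible by six, let $K_h$ be the window between bands $h$ and $h+5$. Call the first and last rows of a run in $K_h$ its \emph{entry} and \emph{exit}. The run has a row between bands $h$ and $h+1$, so by \eqref{run} its entry is not above band $h+2$. Similarly, its exit is not below band $h+3$. Thus all entries are lower than all exits. Also by \eqref{run}, the segments from entry to exit contain all rows of $K_h$, and those for different $h$ are disjoint and occur in order on each run.

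Drop these segments for $K_h$, and join the entries to the exits by $c$ noncrossing arcs. The permutation of the runs and the set of mixed arcs give an element of $\mathbb Z_2\wr S_c$. Choose $2c!$ windows $K_h$ that give the same element, and the same set of runs with differently coloured entry and exit. Perform the operation in all of them. The order of the element divides $2c!$, so we obtain a nontrivial rerouting. In it, $c_a$ is the number of dropped segments with entry below and exit above level $a$.

We choose phases using \eqref{supply}. If the ends of a dropped segment have equal colours, supply $+1$ at its entry and $-1$ at its exit. Otherwise supply $+1$ at both ends in the lower $c!$ windows, and $-1$ at both ends in the upper $c!$ windows. Pair each lower segment of this second kind with an upper one. A pair contributes nonnegatively to every $F_a$, and contributes $1$ between the entry and exit of either segment. Hence $F_n=0$ and $F_a\ge c_a$ for all $a$, contrary to Lemma \ref{realize}.
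\end{proof}

\subsection{Large strong components}

\begin{Lem}\label{strong}
A strong component $\Sigma$ of a state digraph has size bounded in terms of $k$.
\end{Lem}
\begin{proof}
Join two rows if an arc of $\Sigma$ joins their states. This graph is connected, so it suffices to bound its degrees and the lengths of its paths. All exchanges along its edges are available by Lemma \ref{reverse}.

Suppose that a row $o$ has more than $16k$ neighbours. Three of them lie on the same path of $L$, have the same direction with respect to time, and are joined to $o$ by types with the same two signs. Call them $a,b,d$, with $b$ in the middle in time. Give phase $1$ to the part of $L$ between $a$ and $d$, and phase $0$ to the rest of $L$ outside these two rows. The left and right configurations differ by interchanging $a$ and $d$, and $b$ carries a hole.

Name the outer rows so that $a$ has the token on the left. Exchange $o$ successively with $b,a,d,a,b$. No step involves two tokens. The result interchanges $a$ and $d$, fixes everything else, and changes no parity bit. This gives a second conformal linkage equivalent to $L$, a contradiction.

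Now suppose that there is a path on $n_0$ rows. Lemma \ref{traverse} gives a nontrivial rerouting of their arrangement. By \eqref{even} and \eqref{supply}, we can choose phases with total supply zero. Take an innermost arc between two left ends, bring its tokens to adjacent rows by exchanges, and join them by a move of weight $1$. Repeat for all such arcs, and do the same in reverse from the right.

The two configurations so obtained have the same number of tokens and the same sum $\sum h_a$. So they have the same number of holes of each kind. Exchanges transform one into the other while preserving the order of the tokens. This traces the remaining arcs, again contrary to vitality.
\end{proof}

\begin{Cor}\label{walk}
The number of distinct states on a directed walk is bounded in terms of $k$.
\end{Cor}
\begin{proof}
By Lemma \ref{strong}, it suffices to bound the length of a directed path. Divide a long one into three long parts. By Lemma \ref{path}, the first part contains a state $\alpha$ followed later by $\alpha^*$, and the last contains $\beta$ followed later by $\beta^*$. Since $\alpha^*$ reaches $\beta$, the state $\beta^*$ reaches $\alpha$. So the middle part lies in one strong component, contrary to Lemma \ref{strong}.
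\end{proof}

\section{Small edge cuts}

Assume that the pairs $(G,L)$ satisfy the hypotheses of Theorem \ref{main}. Call a strong component $\Sigma$ \emph{closed} if the following holds outside a bounded number of blocks at the two ends of the strip. Whenever $(a,s)\in\Sigma$ and a vertex $u$ of $a$ plays $s$,
\begin{enumerate}
\item[(C1)] every chord $uv$ is short;
\item[(C2)] if $uv$ is a chord and $v$ plays $t$ on another row $b$, then $(b,-t)\in\Sigma$.
\end{enumerate}

\begin{Lem}\label{cut}
If $\Sigma$ is closed, there is a set $Z$ of vertices on its rows such that $|\partial(Z)|$ is bounded, $Z$ contains the cells of these rows in many blocks, and $Z$ avoids many blocks.
\end{Lem}
\begin{proof}
Keep only the $c$ rows of $\Sigma$. By Lemma \ref{group} and vitality, every interval of many blocks contains an interval of many blocks with no proper conformal passage. We call such an interval \emph{rigid}, and always choose it so that many blocks remain on both sides. Let $M$ be any of the $k$ given matchings. The set $Z$ will meet each row in a subpath, so it suffices to bound $|M\cap\partial(Z)|$.

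\begin{Cas}
$\Sigma\cap\Sigma^*=\emptyset$.
\end{Cas}
Each row $a$ has one state $(a,s_a)$ in $\Sigma$. Call its vertices \emph{black} if they play $s_a$, and \emph{white} otherwise. By (C2), a chord from a black vertex to another row ends at a white vertex.

We may assume that every cell contains a white vertex. If $c\ge2$, this follows from the arcs entering each state. If $c=1$, trimming achieves it unless an interval of many blocks is entirely black. In that case all chords there are short self-chords. Consider those that are maximal under nesting. By Lemma \ref{self}, their ends do not lie between the ends of a chord of the opposite sign. Being black, these ends have sign $s_a$, and they do not play $-s_a$. Such ends occur within a bounded distance of every block of the interval. So we restrict to this interval, replace $\Sigma$ by $\Sigma^*$, which is closed there, and merge blocks.

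A maximal black segment of a row is a single vertex or a union of overlapping odd cycles formed by self-chords of sign $s_a$. Contracting these cycles successively shows that it is factor-critical. By Lemma \ref{self} and (C1), no self-chord leaves it.

Take a rigid interval, and shorten its rows slightly so that they begin and end at white vertices. Contract the black segments, and delete the chords between white vertices. The result is bipartite. Direct the rows from left to right. Let $D$ be the digraph in which the chords go from black to white, and $D'$ the one in which they go from white to black.

Both digraphs are acyclic. Indeed, a directed cycle consists alternately of chords and disjoint row segments of odd length. Delete the edges of these segments from the rows, and add the chords with their directions reversed. We obtain $c$ paths from left to right and possibly some cycles. These cycles are even, and the interiors of the deleted segments are matchable. Lemma \ref{lift} gives a proper conformal passage, a contradiction.

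Since $\Sigma$ is strongly connected, there is a constant $C$ such that, in either digraph, every vertex reaches all vertices at least $C$ blocks to its right. Hence the set of vertices that reach a given vertex $z$ is an initial segment of each row. By acyclicity, these segments end within $C$ blocks of $z$. Take such a set $P$ in $D$, and such a set $P'$ in $D'$ many blocks further right, both far from the ends of the interval. Put $Z=P'\setminus P$.

No chord joins a black vertex outside $P$ to a white vertex in $P$. No chord joins a black vertex in $P'$ to a white vertex outside $P'$. So no chord leaves $Z$ from a black vertex.

Undo the contractions. All but at most $k$ black segments of $Z$ have an edge of $M$ leaving them, because their orders are odd. All but at most $2c$ of these edges end at white vertices of $Z$. The number of white vertices of $Z$ exceeds its number of black segments by at most $c$. Thus at most $3c+k$ white vertices are matched out of $Z$, and $|M\cap\partial(Z)|\le5c+k$.

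\begin{Cas}
$\Sigma=\Sigma^*$.
\end{Cas}
Now all chords at the rows are short and stay on these rows. Let $S$ be the graph induced by a rigid interval, and let $e$ be a row edge far from its ends. There is no conformal passage in $S-e$. Theorem \ref{fs} gives a set $X$ separating the left ends from the right ends in $S-e$, with $|X|\le o(X)+c-1$.

Deleting $X$ and $e$ cuts each row into a first segment, a last segment and some middle segments, where empty segments are counted. There are $|X|+1-c$ middle segments in all. Each component counted by $o(X)$ contains one. Hence $o(X)=|X|+1-c$, and every middle segment is by itself an odd component of $S-e-X$.

Call the part of a row between its first and last segments its \emph{zone}. On each side of $e$, a zone has a sign $s$: its middle segments begin and end with sign $s$, and its vertices in $X$ have sign $-s$. If a cell lies in a zone of sign $s$, no vertex of $X$ plays $s$ with a witness in that cell. Such a witness would contain a chord between two middle segments.

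We claim that each zone meets a bounded number of blocks. Suppose that row $a$ has a zone of sign $s$ throughout an interval of blocks on one side of $e$, and let $(a,s)\to(b,-t)$ be an arc. In each of these blocks, a connector of this type starts in a middle segment, and so it ends in $X$. After removing the first and last blocks of the interval, the cells of $b$ therefore lie in its zone. This zone has sign $-t$, since it has vertices of $X$ playing $t$. Following a path from $(a,s)$ to $(a,-s)$ takes at most $2c$ steps and gives a contradiction if the interval has more than $4c+2$ blocks. This proves the claim.

No connector joins a first segment to a last segment. As the rows are connected by types, all zones lie within a bounded number of blocks of $e$. So every edge of $G$ leaving a middle segment is $e$ or ends in $X$. It follows that $M$ matches at least $o(X)-k-2$ vertices of $X$ to middle segments.

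Let $P$ be the union of the first segments. Every edge of $S$ leaving $P$ is $e$ or ends in $X$, so at most $c+k+2$ of these edges belong to $M$. Repeat the construction with an edge many blocks further right, obtaining $P'$. Then $Z=P'\setminus P$ has the required properties.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that there is a sequence of pairs $(G,L)$ satisfying the hypotheses, with treewidth tending to infinity. Their degrees are at most $k+2$. By Theorem \ref{wl}, there is a well-linked set $W$ with many vertices. Many of them lie on one path. So there is a strip whose first row has a vertex of $W$ in every cell.

Among all such strips, choose one with a directed walk that starts at a state of the first row and visits as many distinct states as possible. The maximum exists by Corollary \ref{walk}. Subject to this, let the strong component $\Sigma$ containing the last state be as large as possible. The walk visits all of $\Sigma$. Trimming and adding rows cannot create an arc from $\Sigma$ to a state outside $\Sigma$. Such an arc would extend the walk to a new state or enlarge $\Sigma$.

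We show that $\Sigma$ is closed after trimming. First apply Lemma \ref{extend} to the chords starting at vertices of sign $s$ on row $a$, for $(a,s)\in\Sigma$. Outcome (b) would create an arc out of $\Sigma$, so these chords are short. In particular, further merging does not change which vertices play these signs, away from the ends.

Next apply the lemma to the chords starting at all vertices that play these signs. In outcome (b), merging blocks puts the witnesses inside blocks and again creates an arc out of $\Sigma$. Thus (C1) holds. If (C2) failed in many blocks, merging would create such an arc as well. So we may keep an interval on which (C2) holds.

Let $Z$ be given by Lemma \ref{cut}. No type joins a row of $\Sigma$ to a row outside $\Sigma$, because many of its connectors would belong to $\partial(Z)$. The walk connects the first row to $\Sigma$, so the first row is a row of $\Sigma$. Consequently both $Z$ and its complement contain many vertices of $W$. There are then many disjoint paths between them, although $|\partial(Z)|$ is bounded. This is a contradiction.
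\end{proof}

\begin{proof}[Proof of Theorem \ref{minor}]
For a conformal even subdivision $H$ of $J$, call a vertex of $H$ a \emph{contact} if its edge in $M$ does not belong to $H$. Choose $H$ with the fewest contacts, and let $F$ be a perfect matching of $G-V(H)$. The components of $M\cup F$ that meet $H$ are disjoint paths of odd length, beginning and ending with edges of $M$. Their ends are exactly the vertices of $H$. Let $U$ be the union of $H$ and these paths. It is a $J$-based $M$-subgraph.

Let $B$ be the set of vertices of $H$ corresponding to $V(J)$, and put $L=H-B$. This is a linkage of at most $|E(J)|$ paths. For each of the above paths with both ends in $L$, add an edge between its ends unless they are already adjacent in $L$. Call the resulting simple graph $G'$. Its chords belong to a single matching that misses at most $|B|$ vertices.

We claim that $L$ is vital in $G'$. Otherwise let $L'$ be another equivalent conformal linkage, and let $F'$ match the rest of $G'$. Replace the chords of $L'$ by their paths in $M\cup F$, and restore $B$ with its edges in $H$. We obtain an even subdivision $H'$ of $J$. It is conformal: use the edges of $F'$ that belong to $L$, use $M$ on the paths represented by chords in $F'$, and use $F$ on the remaining vertices.

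No new vertex of $H'$ is a contact, and nothing changes at $B$. A vertex of $L$ that was not a contact meets no chord of $G'$. If it lies in $H'$, it therefore keeps all its edges of $H$. Finally, $L'$ uses a chord, and the ends of this chord cease to be contacts. So $H'$ has fewer contacts than $H$, which proves the claim.

By Theorem \ref{main}, $G'$ has treewidth at most $w(k)$, where $k=|V(J)|+|E(J)|$. The graph $U$ arises from $G'$ by adding the vertices of $B$ with their incident edges, adding parallel edges, and subdividing. Its treewidth is at most $w(k)+|V(J)|+2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{grammar}]
Theorem \ref{minor}, applied to a $J$-obstruction itself, bounds its treewidth. Being $J$-based is expressible in monadic second-order logic with quantification over edge sets, since a path has odd length exactly when it is matchable. Hence so is being a $J$-obstruction. By Courcelle's filtering theorem \cite{CE}, the edge-labelled graphs of treewidth at most a given constant that satisfy such a sentence are generated by a finite hyperedge replacement grammar.
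\end{proof}

\end{document}
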